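# ON THE SATURATION OF THE CONDUCTANCE SUM RULE FOR THE COULOMB EDGE STATES OF THE FRACTIONAL QUANTUM HALL EFFECT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance sum rule for a sharp edge of an incompressible quantum Hall liquid is derived from the many-electron Coulomb Hamiltonian, for most values of weak stray fields and without a hierarchy scheme or a weak coupling limit. We prove also that in a sample of large size $L$ a single branch exhausts the sum, so that the rule holds with absolute values as well, and that this branch has the drift velocity $(\nu e^2/\pi\epsilon\hbar)\ln L$.

The low-lying excitations of a finite fractional quantum Hall (FQH) liquid [1] live on its edge. For a state of the Haldane–Halperin hierarchy [2] they are expected to form several branches, some of which may run upstream [3,4]. Each branch has a conductance $G_n$, signed by its direction, and the Hall conductance should be their sum. MacDonald [3] and Wen [4] proposed sum rules of this kind. Ma, Chen and Su [5] derived one in a Chern–Simons approach, together with the $G_n$, in a weak coupling limit where the branches are independent.

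Such a rule fixes only the signed sum. Kane, Fisher and Polchinski [6] found that interactions leave $\sum|G_n|$ non-universal, and they invoked impurity scattering to bring it down to $\nu e^2/h$. With long-range Coulomb forces one expects that a single fast branch, the edge magnetoplasmon [7], takes over the charge. This expectation rests on the chiral boson theory [4,8], on the random phase approximation [9], or on a single-mode trial state [10], the last being the closest to the present work. The rigorous derivations of interacting edge branches known to us [11] concern integer states with weak short-range interactions. A signed sum rule is also known for the dichroism of the edge [12], but a recent lattice study leaves open whether it survives an unscreened interaction [13].

In this paper we start from the Coulomb Hamiltonian, with all Landau levels, any coupling strength and any bounded disorder at the edge. We assume that the bulk is uniform and incompressible, and we assume nothing about the edge spectrum. We derive the sum rule and then determine its terms: the whole conductance concentrates at one explicit velocity, and the total absolute conductance at all other velocities tends to zero. The precise results are eqs. (28)–(30). They apply to hierarchical and non-Abelian liquids alike.

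We first specify the system. Set $\hbar$ and the magnetic length equal to one, write $\gamma=e^2/\epsilon$, and measure conductances in units of $e^2/h$. Inside a square box take finitely many simply connected domains $D_n$ with disjoint smooth boundaries $\Gamma_n$, the edges. The whole figure is a fixed one dilated by a large factor $L$. We put $\ell=\ln L$ and denote by $\delta(x)$ the distance to the nearest edge. Donors lie at a height $d>0$ above the plane, with density

$$
b=\sum_n\frac{\sigma_n}{2\pi}\,1_{D_n}\ \ge 0 . \tag{1}
$$

Thus $\sigma_n\ne0$ is the step of the filling factor on entering $D_n$. An ordinary sample has one edge, with $\sigma=\nu$.

The box has Dirichlet walls and contains $N$ spin-polarized electrons. With $Q(g)=\sum_i g(r_i)$, their Hamiltonian is

$$
H_0=T+W+Q(V+U),\qquad T=\frac{\omega_c}{2}\sum_i\Pi_i^2,\qquad W=\sum_{i<j}\frac{\gamma}{|r_i-r_j|}. \tag{2}
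$$

Here $[\Pi_x,\Pi_y]=i$, and $V=-\gamma\,\Phi*b$ with $\Phi(x)=(|x|^2+d^2)^{-1/2}$. The potential $U$ is any twice continuously differentiable function with

$$
|U|\le C,\qquad \int\big(|\nabla U|+|\nabla\nabla U|\big)\le CL . \tag{3}
$$

This allows walls, steps and disorder in a strip of fixed width around each edge. Throughout, $C$ and $O(\cdot)$ are uniform in $L$ and in the stray fields introduced below. They may depend on all the fixed data.

Call a function *slow* if it has the form $f_0(x/L)$, with $f_0$ fixed and smooth, and has compact support inside the box. Let $\Gamma$ be an edge with step $\sigma$, perimeter $P$ and counterclockwise arc length $s$. Let $k=2\pi m/P$, where $1\le m\le M$ and $M$ is fixed. Extend $s$ along the normals to a collar of width proportional to $L$, in which $\Gamma$ is the nearest edge. Put $F=\zeta e^{iks}=u_1+iu_2$, where $\zeta$ is real, slow, supported in the collar, and equal to one near $\Gamma$. Then $Q(F)$ is a Fourier component of the density integrated across the edge.

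Let $|0\rangle$ be the ground state and $|\alpha\rangle$ the excited states, with excitation energies $E_\alpha$. A *transition* is a pair $\tau=(\alpha,\pm)$. Its amplitude is $\rho_{\alpha+}=\langle\alpha|Q(F)|0\rangle$ or $\rho_{\alpha-}=\langle\alpha|Q(\bar F)|0\rangle$, and it contributes $|\rho_\tau|^2/PE_\alpha$ to the compressibility per unit length. As in [3,5], a conductance is a velocity times a compressibility. We therefore define

$$
v_\tau=\pm\frac{E_\alpha}{k},\qquad G_\tau=2\pi v_\tau\frac{|\rho_\tau|^2}{PE_\alpha}=\pm\frac{|\rho_\tau|^2}{m}. \tag{4}
$$

In a chiral boson theory these are the usual branch velocities and conductances, but eq. (4) does not presuppose such a theory. A primed sum will run over $E_\alpha\le L^{-3/4}$. It includes all velocities up to order $L^{1/4}$ and leaves out the cyclotron mode.

For a slow $f$ let $X_f=(-\partial_yf,\partial_xf)$ and $\{f,g\}=X_f\cdot\nabla g$, and introduce

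$$
A(f)=Q(f)+J(f),\qquad J(f)=\sum_iX_f(r_i)\cdot\Pi_i . \tag{5}
$$

For each electron $[A(f),\Pi_a]=i(\partial_aX_f)\cdot\Pi$, and hence

$$
[A(f),Q(g)]=-iQ(\{f,g\}),\qquad [A(f),A(g)]=-iA(\{f,g\}). \tag{6}
$$

For real $f$, let $\varphi_t$ be the area-preserving flow of $X_f$. The conjugation $O\mapsto e^{itA(f)}Oe^{-itA(f)}$ acts as

$$
r\mapsto\varphi_t(r),\qquad \Pi\mapsto(D\varphi_t)^{-T}\Pi,\qquad J(g)\mapsto J(g\circ\varphi_t). \tag{7}
$$

The susceptibility of a finite sample can be arbitrarily large near an accidental level crossing. To discount such accidents we average over weak stray fields. Fix an edge width $w$, and a smooth function $\theta(\delta)$ that vanishes for $\delta\le w$ and equals $\ln\delta$ for large $\delta$. In the collars put

$$
\Lambda=\ell-\theta(\delta),\qquad h_j=\Lambda u_j,\qquad\text{so that}\quad |\nabla^ih_j|\le C(1+\delta)^{-i}\quad(i=1,2). \tag{8}
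$$

From now on all states and energies refer to

$$
H=H_0+\sum_j\big[\lambda_jQ(h_j)+\xi_jJ(u_j)\big], \tag{9}
$$

where the sum contains the two functions $u_j$ of every edge and every $m\le M$. The couplings are independent and uniform in $|\lambda_j|\le\varepsilon$ and $|\xi_j|\le L^{1/2}$, and $\mathbb E$ denotes their average.

The $\xi_j$ describe a magnetic field of relative size $L^{-3/2}$. By eq. (12) below, the $\lambda_j$ mimic a stray line charge of density $O(\varepsilon)$ on the edge. We take $1/\ell\le\varepsilon\le1$ and set $\eta=1/(\varepsilon\ell)$. For $\varepsilon=\ell^{-1/2}$, for example, the stray charge and $\eta$ both vanish as $L\to\infty$.

Our assumptions are the following. For almost all couplings, the ground state is non-degenerate and its density $n(x)$ satisfies

$$
n\le C,\qquad \int|n-b|\le CL . \tag{10}
$$

Further, with the static susceptibility $\chi(O)=2\sum_\alpha|\langle\alpha|O|0\rangle|^2/E_\alpha$,

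$$
\mathbb E\,\chi(Q(g))\le C\int|\nabla g|^2\qquad\text{for real smooth } g \text{ vanishing where }\delta\le w . \tag{11}
$$

Eq. (10) says that the liquid has the nominal filling, up to a finite deviation per unit length of edge. Eq. (11) says that the bulk has a finite electric polarizability, which is what we mean by incompressibility. These assumptions play the part of the gap hypothesis in proofs of bulk quantization [14], and we do not prove them.

The derivation begins with electrostatics. Comparing $\Gamma$ with its tangent at the point nearest to $x$ gives $\oint_\Gamma\Phi(x-y)\,ds_y=2\ln[L/(1+\mathrm{dist}(x,\Gamma))]+O(1)$. A factor with Lipschitz constant $C/L$ can be taken out of this integral at the cost $O(1)$, since $|x-y|\Phi(x-y)\le1$. Hence, throughout the box,

$$
\oint_\Gamma\Phi(x-y)u_j(y)\,ds_y=2h_j(x)+O(1). \tag{12}
$$

Gauss's theorem gives $\nabla V=\gamma\sum_n(\sigma_n/2\pi)\oint_{\Gamma_n}\Phi(x-y)\,\mathbf n\,ds_y$, with $\mathbf n$ the outward normal. It follows that $|\nabla V|\le C\ell$ and $|\nabla\nabla V|\le C$ everywhere, and that on $\Gamma$

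$$
\nabla V=v\,\mathbf n+O(1),\qquad v\equiv\frac{\gamma\sigma}{\pi}\ln L . \tag{13}
$$

We write $\omega=vk$. It has the sign of $\sigma$ and is of order $\ell/L$.

Next we need a rough bound on the energy. Let $\mu=\sum_i\delta_{r_i}-b$ be the net charge, and define

$$
\mathcal D(\mu)=\iint\Phi(x-y)\,d\mu\,d\mu=\int\frac{d^2p}{2\pi}\,\frac{e^{-d|p|}}{|p|}|\hat\mu(p)|^2,\qquad S=\sum_{i<j}\Psi(|r_i-r_j|),
$$

where $\Psi(r)=1/r-\Phi(r)$. This function is integrable over the plane, and it satisfies $d^2\Phi^3\le2\Psi$ and $r|\Psi'|\le3\Psi$. We have the identity

$$
W+Q(V)=\gamma\Big[S+\tfrac12\mathcal D(\mu)-\tfrac12\mathcal D(b)-\frac N{2d}\Big]. \tag{14}
$$

To build a trial state, tile each region of constant $b>0$ by squares of area $1/b$, and keep those farther than a large fixed distance from the edges. Place one electron in each. By eq. (10) there remain $O(L)$ electrons, which we place in disjoint squares of a small fixed size near the edges. Every orbital is a fixed bump times the local gauge phase.

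The supports are disjoint, so the positions are independent. Thus $\langle T\rangle$ and $\langle S\rangle$ are $O(N)$, and $\langle\mathcal D(\mu)\rangle\le N/d+\mathcal D(\langle\mu\rangle)$. The neutral squares contribute to $\langle\mu\rangle$ the divergence of a bounded field in the box, for which $\mathcal D=O(L^2)$. The rest is a bounded charge near the edges, for which $\mathcal D=O(L\ell)$.

In both the trial state and the ground state the density is bounded, so $Q(U)$ and $Q(h_j)$ have expectations $O(L^2)$. Also $|\langle\xi_jJ(u_j)\rangle|\le CL^{-1/2}(\langle T\rangle+N)$. The variational principle and eq. (14) now give, in the ground state,

$$
\langle T\rangle+\langle S\rangle+\langle\mathcal D(\mu)\rangle\le CL^2,\qquad \langle W\rangle\le CL^3,\qquad |\langle J(f)\rangle|\le CL \tag{15}
$$

for slow $f$. The second bound uses $W\le\gamma[S+\mathcal D(\mu)+\mathcal D(b)]$. The third is the Schwarz inequality with $|X_f|\le C/L$.

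We now ripple the edge. Let $f$ be $\pm u_1$ or $\pm u_2$, write $X=X_f$, and let $\mathcal E(t)$ be the energy of $e^{-itA(f)}|0\rangle$. By eq. (7) it is twice continuously differentiable, and it has its minimum at $t=0$. Note that $X\cdot\mathbf n=-\partial_sf$ on $\Gamma$. Since $X$ has no divergence and vanishes near the other edges,

$$
\int b\,X\cdot\nabla g=\frac{\sigma}{2\pi}\oint_\Gamma g\,X\cdot\mathbf n\,ds \tag{16}
$$

for every smooth $g$.

Consider $\mathcal E''(0)$ first. The fields $X$ and $X\cdot\nabla X$ have Lipschitz constants $O(L^{-2})$ and $O(L^{-4})$. A separation $z=\varphi_t(r_i)-\varphi_t(r_j)$ therefore obeys $|\dot z|\le CL^{-2}|z|$ and $|\ddot z|\le CL^{-4}|z|$, and $D\varphi_t$ obeys the same bounds. So $T+W$ contributes at most $CL^{-4}\langle T+W\rangle=O(1/L)$.

The potentials $U$ and $\lambda_jh_j$ contribute $O(1/L)$ by eqs. (3), (8) and $n\le C$. The $\xi_j$ terms contribute $O(L^{-5/2})$ by eq. (15). There remains $\int n\,(X\cdot\nabla)^2V$. As $|(X\cdot\nabla)^2V|\le CL^{-2}$, we may replace $n$ by $b$ at the cost $O(1/L)$. Eqs. (13) and (16) then give

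$$
\mathcal E''(0)=\frac{\sigma v}{2\pi}\oint_\Gamma(\partial_sf)^2ds+O(1/L)=\tfrac12\sigma m\omega+O(1/L).
$$

On the other hand, $\mathcal E(t)-\mathcal E(0)=\sum_\alpha E_\alpha|\langle\alpha|e^{-itA(f)}|0\rangle|^2$. Dividing by $t^2$ and using Fatou's lemma, we get $\sum_\alpha E_\alpha|\langle\alpha|A(f)|0\rangle|^2\le\mathcal E''(0)/2$. Define amplitudes $a_\tau$ like the $\rho_\tau$, with $A$ in place of $Q$, and put $x_\tau=v_\tau/v=\pm E_\alpha/\omega$. Adding the results for $u_1$ and $u_2$ yields

$$
\sum_\tau|x_\tau|\,|a_\tau|^2\le|\sigma|m+C/\ell . \tag{17}
$$

Consider next the force balance $\mathcal E'(0)=0$. The terms $T$, $S$, $U$ and $\xi_jJ(u_j)$ each contribute $O(1)$, by eqs. (3), (15) and $r|\Psi'|\le3\Psi$. In the remaining interaction $\gamma\sum_{i<j}\Phi$ we substitute $\sum_i\delta_{r_i}=\mu+b$. The terms containing $X\cdot\nabla(\Phi*b)$ cancel the variation of $Q(V)$, and eq. (16) leaves

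$$
\gamma\langle\mathcal B\rangle+\int(n-b)\psi+\sum_i\lambda_i\int n\,X\cdot\nabla h_i=O(1), \tag{18}
$$

where

$$
\mathcal B=\frac12\iint\big(X(x)-X(y)\big)\cdot\nabla\Phi(x-y)\,d\mu\,d\mu,\qquad \psi(x)=\frac{\gamma\sigma}{2\pi}\oint_\Gamma\Phi(x-y)\,X\cdot\mathbf n\,ds_y .
$$

To bound $\mathcal B$, write $X(x)=\int\hat X(p)e^{ipx}d^2p$ and $Z(p)=e^{-d|p|}p/|p|$. Then

$$
|\mathcal B|\le C\iint|\hat X(p-p')|\,|Z(p)-Z(p')|\,|\hat\mu(p)|\,|\hat\mu(p')|\,d^2p\,d^2p' .
$$

The region $|p-p'|>1$ contributes less than any inverse power of $L$, because $f$ is slow and $|\hat\mu|\le CL^2$. The unit vectors along $p$ and $p'$ differ by at most $|p-p'|/\sqrt{|p||p'|}$, so for $|p-p'|\le1$,

$$
|Z(p)-Z(p')|\le C|p-p'|\,e^{-d(|p|+|p'|)/2}\big[1+(|p||p'|)^{-1/2}\big].
$$

We use the Schwarz inequality and $\int|p||\hat X|\,d^2p\le CL^{-2}$ to find

$$
|\mathcal B|\le CL^{-2}\Big[\mathcal D(\mu)+\int e^{-d|p|}|\hat\mu|^2d^2p\Big]+C\le CL^{-2}\big[\mathcal D(\mu)+S+L^2\big]. \tag{19}
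$$

For the last step, note that the integral is a constant times $\iint\Phi^3d\mu\,d\mu$. Its electron–donor part is negative, its donor part and diagonal are $O(L^2)$, and its electron pairs are bounded by $CS$. Hence $\langle\mathcal B\rangle=O(1)$ by eq. (15).

Choose $f$ so that $X\cdot\mathbf n=ku_j$ on $\Gamma$. Eq. (12) gives $\psi=(\gamma\sigma k/\pi)h_j+O(1/L)$. Eqs. (8), (10) and (16) give $\int n\,X\cdot\nabla h_i=(\sigma k\ell P/4\pi)\delta_{ij}+O(1)$. Using eq. (10) once more, we turn eq. (18) into

$$
\langle Q(h_j)\rangle=\int b\,h_j-\frac{\ell P}{4\gamma}\lambda_j+O(L). \tag{20}
$$

In other words, the edge screens the stray line charge as a conducting wire would.

The ground state energy is concave in each coupling. Almost everywhere, its first derivative in $\lambda_j$ is $\langle Q(h_j)\rangle$ and its second derivative is $-\chi(Q(h_j))$. The integral of $\chi$ over an interval is therefore at most the drop of $\langle Q(h_j)\rangle$ across that interval. The same holds for $\xi_j$ and $J(u_j)$. Eqs. (20) and (15) thus imply

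$$
\mathbb E\,\chi(Q(h_j))\le\frac{\ell P}{4\gamma}+\frac{CL}{\varepsilon},\qquad \mathbb E\,\chi(J(u_j))\le CL^{1/2}. \tag{21}
$$

Define amplitudes $y_\tau$ like the $\rho_\tau$, with $\Lambda F/\ell$ in place of $F$. Since $|\omega|P/2\gamma\ell=|\sigma|m$, the first of these bounds reads

$$
\mathbb E\sum_\tau\frac{|y_\tau|^2}{|x_\tau|}\le|\sigma|m+C\eta . \tag{22}
$$

The two sets of amplitudes are linked by the commutator $[A(\bar F),Q(\Lambda F)]$. We have $|\{\bar F,\Lambda F\}|\le C/L$ and $\oint_\Gamma\bar F\,dF=2\pi im$, so eqs. (6) and (10) give

$$
\sum_\alpha\big(\bar a_{\alpha+}y_{\alpha+}-\bar y_{\alpha-}a_{\alpha-}\big)=-\frac i\ell\int n\,\{\bar F,\Lambda F\}=\sigma m+O(1/\ell). \tag{23}
$$

The same constant appears in eqs. (17), (22) and (23), so the Schwarz inequality relating them is almost an equality. Expanding the square, we obtain

$$
\mathbb E\sum_\tau\frac{|x_\tau a_\tau-y_\tau|^2}{|x_\tau|}\le|\sigma|m\,(1+1-2)+C\eta=C\eta . \tag{24}
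$$

It remains to replace both $y_\tau$ and $a_\tau$ by the true density amplitude $\rho_\tau$. The function $g=u_j(1-\Lambda/\ell)$ vanishes for $\delta\le w$ and has $\int|\nabla g|^2\le CL/\ell^2$. We apply eq. (11) to it, which is our only use of incompressibility. The difference $a_\tau-\rho_\tau$ is an amplitude of $J$, to which eq. (21) applies. In this way

$$
\mathbb E\sum_\tau\frac{|\rho_\tau-y_\tau|^2}{|x_\tau|}\le\frac C\ell,\qquad \mathbb E{\sum_\tau}'|a_\tau-\rho_\tau|^2\le CL^{-1/4}. \tag{25}
$$

Now $(x-1)\rho=(xa-\rho)-x(a-\rho)$. The factor $t=\min\{1,1/|x-1|\}$ satisfies $t\sqrt{|x|}\le\sqrt2$ and $t|x|\le2$ for all real $x$. Multiplying the identity by $t$ gives

$$
\min\{1,|x-1|\}\,|\rho|\le\sqrt2\,\frac{|xa-\rho|}{\sqrt{|x|}}+2|a-\rho| . \tag{26}
$$

By eqs. (24) and (25), the primed sum of the squares of the right side has mean $O(\eta)$.

For the signed sum we use the second commutator in eq. (6). Since $L^2\{\bar F,F\}$ is slow, eqs. (10) and (15) give

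$$
\sum_\alpha\big(|a_{\alpha+}|^2-|a_{\alpha-}|^2\big)=-i\langle A(\{\bar F,F\})\rangle=\sigma m+O(1/L). \tag{27}
$$

By eq. (17), the states with $E_\alpha>L^{-3/4}$ contribute at most $C\ell L^{-1/4}$. Moreover $\mathbb E\sum'|\rho_\tau|^2\le C$: the terms with $|x_\tau|\le1$ are bounded by eqs. (22) and (25), and the others by eqs. (17) and (25). By the Schwarz inequality and eq. (25), replacing $a_\tau$ by $\rho_\tau$ in the primed part of eq. (27) costs $O(L^{-1/8})$ in the mean.

We have thus proved the following. *Under assumptions (10) and (11), for all large $L$, every edge and every $m\le M$, the conductances obey the sum rule*

$$
\mathbb E\,\Big|{\sum_\tau}'G_\tau-\sigma\Big|\le CL^{-1/8}. \tag{28}
$$

*The sum is exhausted by the single velocity $v=(\gamma\sigma/\pi)\ln L$, in the sense that*

$$
\mathbb E\,{\sum_\tau}'|G_\tau|\,\min\Big\{1,\Big(\frac{v_\tau}{v}-1\Big)^2\Big\}\le\frac{C}{\varepsilon\ln L}. \tag{29}
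$$

*In particular, the sum rule also holds with absolute values:*

$$
\mathbb E\,\Big|{\sum_\tau}'|G_\tau|-|\sigma|\Big|\le\frac{C}{\varepsilon\ln L}. \tag{30}
$$

Eq. (30) follows from the other two because every upstream transition enters eq. (29) with weight one. By Markov's inequality, all three errors are at most $\sqrt\eta$ outside a fraction $O(\sqrt\eta)$ of the stray fields.

Two special cases connect these results with the hierarchy. Suppose first that its successive levels occupy nested domains $D_0\supset D_1\supset\cdots$, with the steps of $U$ keeping the Fermi level in the gap of each liquid. In terms of the statistics indices $\kappa_n$ of [5], the filling steps are $\sigma_n=(-1)^n\kappa_1^2\cdots\kappa_n^2\kappa_{n+1}$. As $\eta\to0$, the $n$-th edge carries one charged branch, with

$$
G_n=(-1)^n\kappa_1^2\cdots\kappa_n^2\kappa_{n+1},\qquad v_n=\frac{\gamma}{\pi}\,G_n\ln L,\qquad \sum_nG_n=\nu . \tag{31}
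$$

Up to the overall sign convention, these are the branch conductances and the sum rule of Ma, Chen and Su, now obtained at any coupling strength.

Suppose instead that the filling falls from $\nu$ to zero at one sharp edge, so that all the levels lie within a fixed distance of each other. Then the individual $G_n$ of eq. (31) do not survive. One branch has conductance $\nu$, and all the others become neutral. At $\nu=2/3$ the first case gives the conductances $1$ and $-1/3$, with absolute sum $4/3$, while the second gives the absolute sum $2/3$. The latter is the value that [6] reaches by impurity scattering. Here it holds with or without edge disorder.

The velocity has a simple interpretation. By eq. (13), $v$ is the classical drift velocity $cE/B$ in the *bare* field of the donors at the edge. In equilibrium the logarithm in this field is cancelled by the field of the electrons. When the edge ripples, however, the electrons carry their own field along. Their mutual energy changes only by $O(1/L)$, while their energy in the field of the donors changes by an amount of order $\ell/L$. The correlations that distinguish one liquid from another enter only the smaller term. This is the mechanism of Kohn's theorem [15], which here holds asymptotically for every harmonic and every shape.

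We remark finally that the edge is compressible, by a universal amount. Eqs. (17) and (23) and the Schwarz inequality give $\sum|y_\tau|^2/|x_\tau|\ge|\sigma|m-C/\ell$ for almost all couplings. Together with eqs. (22) and (25), this shows that as $\eta\to0$,

$$
2\gamma\ln L\,\sum_\tau\frac{|\rho_\tau|^2}{PE_\alpha}\longrightarrow1 \tag{32}
$$

in the mean. The compressibility per unit length is therefore asymptotic to $1/(2\gamma\ln L)$ at every filling.

To summarize, the sum rules of [3–5] constrain a signed sum within an effective description of the edge. We have derived that constraint from the Coulomb Hamiltonian and shown that one branch saturates it. The velocity of this branch agrees with the prediction of [7]. What is new is the proof, with an error bound, that the single-mode picture adopted in [10] becomes exact in the charge response of any liquid satisfying eqs. (10) and (11). The result concerns linear response at zero temperature, a clean bulk, and wavelengths comparable to the perimeter. It does not count the neutral branches, and it does not treat contacts.

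**ACKNOWLEDGEMENT**

Several tools used here are borrowed. The operators (5) are those of prequantization [16], and area-preserving flows were applied to Hall droplets in [17]. Eq. (19) is an elementary variant of the Coulomb commutator estimates of [18]. The comparison of spectral moments follows Bogoliubov's inequality and the single-mode theory of [19]. Bounding a susceptibility by concavity and an average over a small coupling is a familiar device in the theory of spin glasses [20].
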